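\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rrk}{rrk}
\DeclareMathOperator{\W}{W}

\title{Skew-hermitian forms over semilocal rings\\ and Springer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

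\begin{document}
\maketitle

\begin{abstract}
By means of Pfaffians and vector bundles on a conic we prove Springer's
odd degree theorem for skew-hermitian forms over quaternion algebras over all
semilocal rings containing $1/2$, and hence for all orthogonal involutions of
degree $2$ modulo $4$ over such rings.
\end{abstract}

\section{Introduction}

Let $R$ be a semilocal ring in which $2$ is invertible, $Q$ a quaternion
algebra over $R$, and $h$ a skew-hermitian form over $Q$. Consider a finite
\'etale extension $S/R$ of odd degree. Our aim is to show that $h$ is isotropic
as soon as $h_S$ is.

For quadratic forms over a field this is Springer's theorem \cite{Sp52}.
Bayer-Fluckiger and Lenstra \cite{BFL90} proved that for hermitian forms
\emph{hyperbolicity} descends along extensions of odd degree. Whether
\emph{isotropy} descends for all involutions of the first kind is unknown even
over fields. Parimala, Sridharan and Suresh \cite{PSS01} settled the case of
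quaternion algebras over a field. Other proofs of their theorem are given in
\cite{QT} and \cite{No26a}; for Galois extensions see \cite{No26b}.

Over semilocal rings the following cases have been treated. Springer's theorem
for quadratic forms was proved under restrictions on the ring by Panin and
Rehmann \cite{PR07} and by Panin and Pimenov \cite{PP10}, and in general by
Gille and Neher \cite{GN21}. It implies the theorem for those hermitian forms
whose values $h(v,v)$ are scalars, see e.g. \cite[Section~9]{GN26}. The descent
of hyperbolicity is also available, see \cite{BFP22}. Skew-hermitian forms over
quaternion algebras are the first case in which the values are not scalars, and
to our knowledge this case has remained open.

The proofs over a field use anisotropy to know that certain elements are
invertible, or that a certain vector bundle is semistable. This breaks down over
a semilocal ring, because an anisotropic form may be isotropic over the residue
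fields. If these are finite, it always is, except in small rank.

We settle the quaternionic case with no regularity assumption on $R$ and no
assumption on the size of its residue fields (Theorem~\ref{main}). The form $h$
gives a quadratic bundle on the conic of $Q$. We replace Springer's induction on
the degree by a closed Pfaffian formula for an isotropic vector. The formula
degenerates only in codimension at least $2$, so it yields an isotropic
subbundle on the whole conic. We then modify the orthogonal quotient along a
divisor of degree $2$ until it comes from a form over $Q$. As applications we
obtain descent of the Witt index, of subforms and of forms, and Springer's
theorem for orthogonal involutions of degree $2$ modulo $4$. The question for
algebras of index $4$ and higher is not settled here.

Several ideas are borrowed. Vector bundles on a conic are used over a field by
Merkurjev and Tignol \cite{MT16}. Modifying a bundle along a finite subscheme in
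order to improve its closed fibres is a technique from the work on the
Grothendieck--Serre conjecture, see \cite{FP15}. The first part of
Lemma~\ref{witt} is a ring version of the injectivity theorem of \cite{De01} and
\cite{PSS01}, and its second part is a form of Mumford's theorem on theta
characteristics \cite{Mu71}.

\section{Bundles on a conic and proof of the theorem}

\begin{ntt}
Let $R$ be a commutative semilocal ring with $2\in R^\times$, and let $Q$ be an
Azumaya $R$-algebra of degree $2$ with canonical involution $x\mapsto\bar x$. A
\emph{skew-hermitian space} $(V,h)$ is a finitely generated projective right
$Q$-module with a unimodular skew-hermitian form. We write $\W^-(Q)$ for the
Witt group of such spaces and $\hh(P)$ for the hyperbolic space on a projective
module $P$.

The space $(V,h)$ is \emph{isotropic} if $V$ has a totally isotropic direct
summand isomorphic to $Q$. Equivalently, $\hh(Q)$ is an orthogonal summand of
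it. A quadratic space is isotropic if it has a unimodular isotropic vector.

The \emph{reduced rank} $\rrk P$ is half the rank of $P$ over $R$. If
$\rrk P\le\rrk P'$, then $P$ is a direct summand of $P'$, since a surjection
$P'\to P$ can be lifted from the residue fields. In particular, projective
$Q$-modules are classified by their reduced rank.

Up to Theorem~\ref{main} we assume that $R$ is noetherian and connected, except
in Lemmas~\ref{cancel} and \ref{springer}.
\end{ntt}

\begin{ntt}[Quadratic bundles]
Let $\pi\colon C\to\Spec R$ be the conic of left ideals of rank $2$ in $Q$, and
let $\omega$ be its relative canonical bundle. The geometric fibres of $C$ are
projective lines, on which $\omega$ is $\Oo(-2)$. Since $\pi$ is proper, every
non-empty closed subset of $C$ meets a closed fibre.

A \emph{quadratic bundle} is a vector bundle $\E$ on $C$ with a quadratic form
$q\colon\E\to\omega$ whose polar form $b(x,y)=q(x+y)-q(x)-q(y)$ is unimodular.
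We denote the Witt group of quadratic bundles by $\W(C,\omega)$. If
$\N\subset\E$ is a totally isotropic subbundle, then $\E$ and $\N^\perp/\N$ have
the same class in this group.
\end{ntt}

\begin{ntt}[Functor $F$]\label{functor}
Let $\I\subset Q\otimes\Oo_C$ be the tautological left ideal. Then
$Q\otimes\Oo_C$ is the sheaf of endomorphisms of $\I$, and $\I$ restricts to
$\Oo(-1)^2$ on the geometric fibres. As line bundles on $\Spec R$ are trivial,
$\Lambda^2\I\simeq\omega$. So there is a unimodular alternating form
$a\colon\I\times\I\to\omega$, and $a(xi,j)=a(i,\bar xj)$ for $x\in Q$. The
reduced trace $\I\to\Oo_C$ is surjective, and its kernel is a subbundle of $\I$
isomorphic to $\omega$.

Put $F(V)=V\otimes_Q\I$. This is a vector bundle of rank $\rrk V$. We have
$\Hom(\I,\I)=Q$ and $\mathrm{Ext}^i(\I,\I)=0$ for $i>0$, so $F$ is fully
faithful. Its essential image consists of the \emph{acyclic} bundles, i.e., those
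with $H^0=H^1=0$ on the closed fibres. Indeed, an acyclic bundle $\E$ is a sum
of copies of $\Oo(-1)$ on every geometric fibre. By cohomology and base change
$\Hom(\I,\E)$ is projective, and $F(\Hom(\I,\E))\to\E$ is an isomorphism.

The formula
$$b(v\otimes i,w\otimes j)=a(i,h(v,w)j)$$
turns $F$ into an equivalence between skew-hermitian spaces and acyclic
quadratic bundles.
\end{ntt}

\begin{ntt}[Reflections]\label{refl}
Let $v$ be an isotropic vector of a quadratic space. For any vector $w$ put
$$\rho_w(v)=q(w)v-b(v,w)w.$$
This vector is again isotropic. If $q(w)$ is a unit, it equals $q(w)\tau_w(v)$,
where $\tau_w$ is the reflection in $w$. If $q(w)=0$, it equals $-b(v,w)w$.

Assume that the base is a field, the dimension is at least $3$, and $v\ne0$.
Then $\rho_w(v)=0$ if and only if $q(w)=b(v,w)=0$, which is a condition of
codimension $2$ on $w$. The map $w\mapsto\rho_w(v)$ dominates the isotropic
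cone.

For any other isotropic $v'\ne0$ there is an isotropic $u$ with $b(u,v)\ne0$ and
$b(u,v')\ne0$. If $b(v,v')=0$, take $u=x-q(x)b(x,v)^{-1}v$, where $x$ is
orthogonal to neither $v$ nor $v'$. Otherwise take
$u=v+x-q(x)b(v,v')^{-1}v'$, where $x$ is anisotropic and orthogonal to both.
Then $\rho_u(v)$ is a non-zero multiple of $u$, and $\rho_{v'}(\rho_u(v))$ is a
non-zero multiple of $v'$.

Lifting $u$ and $v'$ arbitrarily, we obtain the following. In an isotropic
quadratic space of rank $\ge3$ over a semilocal ring, any collection of
isotropic lines over the residue fields comes from one unimodular isotropic
vector.
\end{ntt}

\begin{ntt}[Vector $z(v)$]\label{zv}
Let $(W,q)$ be a quadratic space over a commutative ring $A$, let $p\in A[t]$ be
monic of odd degree $n\ge3$, and put $B=A[t]/(p)$. We represent elements of $B$
by polynomials of degree $<n$, and we denote by $s\colon B\to A$ the coefficient
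of $t^{n-1}$. The bilinear form $s(xy)$ on $B$ is unimodular.

Let $v\in W\otimes B$ with $q(v)=0$. For $x\in B$ let $v_x\in W[t]$ be the
representative of $xv$ of degree $<n$. Write
$$q(v_x)=p\,r_x,\qquad xv_1=v_x+p\,u_x.$$
Then $\deg r_x\le n-2$, and $u_x$ is $A$-linear in $x$. Expanding
$q(xv_1-pu_x)$ we get
\begin{equation}\label{rx}
r_x=x\,\varphi(x)\ \text{ in }B,\qquad\text{where }\varphi(x)=xr_1-b(v_1,u_x).
\end{equation}
The map $\varphi\colon B\to B$ is $A$-linear. The bilinear form
$\beta(x,y)=s(y\varphi(x))$ is alternating, because $\beta(x,x)=s(r_x)=0$.

Consider the matrix of $\beta$ in the basis $1,t,\ldots,t^{n-1}$. Let $\xi\in B$
be the vector of its principal Pfaffians of size $n-1$, taken with alternating
signs. Then $\xi$ lies in the radical of $\beta$, that is, $\varphi(\xi)=0$. By
\eqref{rx} we have $r_\xi=0$, so $q(v_\xi)=0$ in $A[t]$. Define $z(v)\in W$ to be
the coefficient of $t^{n-1}$ in $v_\xi$. Then
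$$q(z(v))=0.$$
The construction commutes with base change. It is homogeneous of degree $n$ in
$v$ and of degree $(n-1)/2$ in $q$. Hence it also applies to forms with values
in a line bundle and to sections twisted by a line bundle.
\end{ntt}

\begin{ntt}[Modifications]\label{modif}
Choose a non-zero section of $\omega^{-1}$ on every closed fibre of $C$. On a
fibre isomorphic to $\pp^1$ we take one that vanishes at two distinct rational
points. On any other fibre the zero scheme is a separable point of degree $2$.
Lift these sections to a section over $C$, and let $D$ be its zero scheme. This
is a Cartier divisor, finite and flat over $R$. Let $\Lambda$ be the semilocal
ring of $C$ at the closed points of $D$. Fix an equation $\delta\in\Lambda$ of
$D$ and a trivialization of $\omega$ over $\Lambda$.

Let $\E$ be a quadratic bundle and $(e,f)$ a hyperbolic pair in $\E_\Lambda$, so
that $\E_\Lambda=(\Lambda e\oplus\Lambda f)\perp E_0$. The \emph{modification}
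of $\E$ by $(e,f)$ is the quadratic bundle $\E'$ which equals $\E$ outside $D$
and satisfies
$$\E'_\Lambda=(\Lambda\delta^{-1}e\oplus\Lambda\delta f)\perp E_0.$$
The space $\E'_\Lambda$ is again isotropic. The diagonal image of $\E\cap\E'$ is
a Lagrangian subbundle of $\E\perp-\E'$. Therefore $\E$ and $\E'$ have the same
class in $\W(C,\omega)$.

On a closed fibre the modification at a point $y$ of $D$ depends only on the
line $m\subset\E(y)$ spanned by $e(y)$. Indeed, let $\E^-$ be the sheaf of
sections of $\E$ whose value at $y$ is orthogonal to $m$. Near $y$ the bundles
$\E$ and $\E'$ are the only two unimodular lattices containing $\E^-$.
\end{ntt}

We use the following three known results.

\begin{lem}[{\cite{Ke88}, \cite[Chapter~VI]{Kn91}}]\label{cancel}
Over a semilocal ring containing $1/2$, Witt cancellation holds for quadratic
spaces and for skew-hermitian spaces over a quaternion algebra. In particular,
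two skew-hermitian spaces with the same Witt class and the same reduced rank are
isometric.
\end{lem}

\begin{lem}[{\cite{GN21}}]\label{springer}
A quadratic space over a semilocal ring is isotropic if it becomes isotropic
over a finite \'etale extension of constant odd degree.
\end{lem}

\begin{lem}[{\cite{Ba00}, \cite{Ba01}, \cite{Ba05}}]\label{balmer}
Let $\D$ be the bounded derived category of an idempotent complete exact
category with duality in which $2$ is invertible.
\begin{enumerate}
\item The groups $\W^0(\D)$ and $\W^{-2}(\D)$ are the usual Witt groups of
symmetric and of skew-symmetric spaces in the exact category.
\item For every thick subcategory $\A\subset\D$ stable under the duality, there
is an exact sequence $\W^{-1}(\D/\A)\to\W^0(\A)\to\W^0(\D)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{witt}
\begin{enumerate}
\item The map $\W^-(Q)\to\W(C,\omega)$ induced by $F$ is injective.
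\item Let $\E$ be a quadratic bundle with $h^0\le1$ on every closed fibre. Then
$H^0(C,\E)$ is a projective $R$-module, and its formation commutes with base
change.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\D$ be the category of perfect complexes on $C$ with the duality
$\mathcal{H}om(-,\omega)$. By Grothendieck--Serre duality the functor
$\mathbf{R}\pi_*$ is compatible with this duality and the duality
$\Hom(-,R[-1])$ on perfect complexes of $R$-modules. For the compatibility with
symmetric forms see \cite{CH09}.

1. Let $\A$ be the kernel of $\mathbf{R}\pi_*$. This functor has the fully
faithful left adjoint $\pi^*$, so it identifies $\D/\A$ with the category of
perfect complexes over $R$. Hence $\W^{-1}(\D/\A)=\W^{-2}(R)$. By
Lemma~\ref{balmer} this is the Witt group of alternating forms over $R$, which is
zero because $R$ is semilocal. So $\W^0(\A)\to\W^0(\D)=\W(C,\omega)$ is
injective.

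By \ref{functor} the functor $F$ embeds the perfect complexes of $Q$-modules
fully faithfully in $\A$, with right adjoint $\mathbf{R}\Hom(\I,-)$. An object of
$\A$ killed by this adjoint is zero, since $\Oo$ and $\Oo(-1)$ generate the
derived category of $\pp^1$. Thus $\A$ is the bounded derived category of the
category of acyclic bundles, and $\W^0(\A)=\W^-(Q)$.

2. We may assume that $R$ is local. Since $h^1=h^0$ on the closed fibre, the
complex $\mathbf{R}\pi_*\E$ is zero or has a minimal model $d\colon K^0\to K^1$
with $K^0$ and $K^1$ free of rank $1$. As $2$ is invertible, its symmetric form
is represented by a symmetric chain map $K\otimes K\to R[-1]$. By minimality
the resulting pairing $K^0\times K^1\to R$ is perfect. A chain map vanishes on
the boundary $dx\otimes x+x\otimes dx$, so $2\langle x,dx\rangle=0$ for a
generator $x$ of $K^0$. Therefore $d=0$.
\end{proof}

\begin{lem}\label{pfaff}
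In the notation of \ref{zv}, let $A=\kappa$ be a field of characteristic $\ne2$,
let $p$ be separable and $\dim W\ge3$.
\begin{enumerate}
\item We have $z(cv)=N_{B/\kappa}(c)\,z(v)$ for $c\in B$.
\item If $v$ is unimodular and isotropic, then the equation $z(\rho_w(v))=0$
defines a subset of codimension $\ge2$ in the affine $\kappa$-space of all
$w\in W\otimes B$. If $|\kappa|>2n$, its complement has a $\kappa$-point.
\item If $W$ is isotropic, then there is a unimodular isotropic
$v\in W\otimes B$ with $z(v)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first compute over an algebraic closure. Let $t_1,\ldots,t_n$ be the roots of
$p$. Put $v^{(i)}=v(t_i)$ and $b_{ij}=b(v^{(i)},v^{(j)})$. The elements
$e_i=p/(t-t_i)$ form a basis of $B$, and $s(e_iy)=y(t_i)$. For
$x=\sum\lambda_ie_i$ we have $v_x=\sum\lambda_ie_iv^{(i)}$, whence
$$r_x(t_i)=x(t_i)\sum_{j}m_{ij}\lambda_j,\qquad\text{where }
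m_{ij}=\frac{b_{ij}}{t_i-t_j}\ \ (i\ne j),\quad m_{ii}=0.$$
Comparing with \eqref{rx} we get $\beta(e_j,e_i)=m_{ij}$. Let $\Pf_i$ be the
Pfaffian of the matrix $(m_{jk})$ with the $i$-th row and column removed. Up to
a non-zero constant depending only on $p$,
$$z(v)=\sum_i(-1)^i\Pf_i\cdot v^{(i)}.$$
This expression is linear in each $v^{(i)}$, which proves item~1.

Suppose that all $v^{(i)}$ are non-zero and $z(v)=0$. We show that all $\Pf_i$
vanish. Otherwise the vector $\lambda=((-1)^j\Pf_j)_j$ spans the kernel of
$(m_{ij})$, and $\sum\lambda_jv^{(j)}=0$. Then
$$\sum_jm_{ij}t_j\lambda_j
=t_i\sum_jm_{ij}\lambda_j-b\Bigl(v^{(i)},\sum_j\lambda_jv^{(j)}\Bigr)=0.$$
So $(t_j\lambda_j)_j$ is proportional to $\lambda$. Hence exactly one $\lambda_j$
is non-zero, and the corresponding $v^{(j)}$ is zero, a contradiction.

Next, $\Pf_i$ does not vanish identically on tuples of isotropic vectors.
Indeed, let $(e,f)$ be a hyperbolic pair. Take half of the $v^{(j)}$ with
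$j\ne i$ equal to $e$ and the other half equal to $f$. Then $\pm\Pf_i$ is a
Cauchy determinant. By \ref{refl} it follows that $P_i(w)=\Pf_i(\rho_w(v))$ is a
non-zero polynomial in $w=(w^{(1)},\ldots,w^{(n)})$. It does not involve
$w^{(i)}$.

Suppose that $z(\rho_w(v))$ vanishes on an irreducible hypersurface $\{g=0\}$.
By \ref{refl} all components of $\rho_w(v)$ are non-zero at its generic point.
So $g$ divides every $P_i$ and involves no $w^{(i)}$, which is absurd. This
proves the bound on the codimension. The coordinates of $z(\rho_w(v))$ are forms
of degree $2n$ in $w$, not all zero, which gives the rest of item~2.

For item~3 write $n=2k+1$. Choose a hyperbolic pair $(e,f)$ in $W$ and an
anisotropic vector $g$ orthogonal to it. Put
$$v=e+t^kg-q(g)t^{2k}f.$$
Then $q(v_1)=0$, so $\varphi(1)=0$. Let $x\in\ker\varphi$. By \eqref{rx} the
vectors $v_x$ and $v_x+v_1$ are isotropic over $\kappa(t)$. They lie in the
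non-degenerate $3$-dimensional space spanned by $e,f,g$, so $v_x=\gamma v_1$ with
$\gamma\in\kappa(t)$. The coefficient of $e$ shows that $\gamma=x$. The bound
$\deg v_x\le2k$ shows that $x$ is constant. Thus $\beta$ has corank $1$, so some
$\Pf_i$ is non-zero, and $z(v)\ne0$ by what we proved above.
\end{proof}

The next lemma is a general position statement that allows finite residue
fields. A \emph{cone} in a vector bundle is a closed subset which contains the
zero section and is stable under multiplication by scalars.

\begin{lem}\label{avoid}
Let $\V$ be a vector bundle on $C$, and let $Z\subset\V$ be a cone whose fibres
have codimension $\ge2$. Assume that for every closed point $y\in C$ we are given
a $\kappa(y)$-rational vector $w_y\in\V(y)\setminus Z$. Let $\Omega$ be a finite
set of closed points. Then for all large $l$ there is a section $w$ of
$\V\otimes\omega^{-l}$ which avoids $Z$ everywhere and is proportional to $w_y$
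at every $y\in\Omega$.
\end{lem}

\begin{proof}
For large $l$ sections lift from the union of the closed fibres, and the locus
where a section lies in $Z$ is closed. So we may assume that $R$ is a field.

Choose a section $s_1$ of some $\V\otimes\omega^{-a_1}$ which is generically
outside $Z$. Let $\Sigma_1$ be the union of $\Omega$ and the finite set where
$s_1$ lies in $Z$. In the projective space of the generic fibre of $\V$, the
lines joining $s_1$ to $Z$ fill a proper closed subset. By weak approximation we
can therefore find a section $s_2$ of some $\V\otimes\omega^{-a_2}$ with two
properties. It is a non-zero multiple of $w_y$ at each $y\in\Sigma_1$, and at the
geometric generic point no non-trivial linear combination of $s_1$ and $s_2$ lies
in $Z$. The second property then holds at all geometric points outside a finite
set $\Sigma\supset\Sigma_1$.

Choose non-zero sections $\gamma_0,\gamma_1,\gamma_2$ of powers of $\omega^{-1}$
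without zeros in $\Sigma_1$. We require that $\gamma_0$ vanishes on
$\Sigma\setminus\Sigma_1$ and that $\gamma_1,\gamma_2$ belong to consecutive
powers. For large $l$ there is a section
$c_2=\gamma_0\gamma_1^i\gamma_2^j$ of $\omega^{a_2-l}$. There is also a section
$c_1$ of $\omega^{a_1-l}$ which vanishes on $\Sigma_1$ and at no zero of
$\gamma_0\gamma_1\gamma_2$. The sections $c_1$ and $c_2$ have no common zero, and
$w=c_1s_1+c_2s_2$ has the required properties.
\end{proof}

\begin{lem}\label{line}
Let $S=R[t]/(p)$ be \'etale of odd degree $n\ge3$, and let $\E$ be a quadratic
bundle of rank $\ge3$. Assume that on $C_S$ the bundle $\E_S$ has an isotropic
subbundle isomorphic to a power of $\omega$. Then $\E$ has an isotropic line
subbundle.
\end{lem}

\begin{proof}
Consider $\V=\E\otimes_RS$ as a vector bundle on $C$. Call a section $v$ of
$\V\otimes\omega^{-k}$ \emph{admissible} if $q(v)=0$ and $v$ vanishes nowhere on
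$C_S$. By assumption such a section exists for some $k$. It defines two cones in
$\V$:
$$Z_1(v)=\{w\mid\rho_w(v)\text{ is not unimodular}\},\qquad
Z_2(v)=\{w\mid z(\rho_w(v))=0\}.$$
Their fibres have codimension $\ge2$ by \ref{refl} and Lemma~\ref{pfaff}. Any
$w$ with $q(w)$ invertible lies outside $Z_1(v)$, so Lemma~\ref{avoid} applies
to this cone. If a section $w$ avoids $Z_1(v)$, then $\rho_w(v)$ is admissible.

Let $\Omega$ be the finite set of closed points $y$ with $|\kappa(y)|\le2n$. For
$y\in\Omega$ the space $\E(y)$ is isotropic, since $\kappa(y)$ is finite. So
Lemma~\ref{pfaff} gives a unimodular isotropic $v'_y\in\E(y)\otimes S$ with
$z(v'_y)\ne0$. By \ref{refl}, applied to each field factor of
$\kappa(y)\otimes S$, there is an isotropic $u_y$ such that $b(u_y,v(y))$ and
$b(u_y,v'_y)$ are invertible.

Replace $v$ by $\rho_w(v)$ twice, with $w$ provided by Lemma~\ref{avoid} for the
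cone $Z_1(v)$. The first time prescribe the values $u_y$ on $\Omega$, and the
second time the values $v'_y$. The new $v$ is admissible and equals a unit
multiple of $v'_y$ at every $y\in\Omega$. Hence $z(v)$ has no zeros on $\Omega$.

Now every closed point $y$ has a rational vector outside $Z_2(v)$. For
$y\notin\Omega$ this is Lemma~\ref{pfaff}. For $y\in\Omega$ take $w$ orthogonal
to $v(y)$ with $q(w)$ invertible. By Lemma~\ref{avoid} some section $w$ avoids
$Z_2(v)$. Then $z(\rho_w(v))$ is a nowhere vanishing isotropic section of a
twist of $\E$.
\end{proof}

\begin{lem}\label{reduce}
Let $\E$ be a quadratic bundle of rank $\ge3$ such that $\E_\Lambda$ is
isotropic. Then $\E$ has a modification $\E'$ such that
$$h^0(\E')\le\max\bigl(h^0(\E)-2,\,1\bigr)$$
on every closed fibre.
\end{lem}

\begin{proof}
By \ref{refl} any choice of isotropic lines at the closed points of $D$ comes
from a hyperbolic pair in $\E_\Lambda$. By \ref{modif} we may therefore assume
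that $R$ is a field $\kappa$.

Suppose first that $C=\pp^1$, so that $D$ consists of two rational points.
Consider the modification $\E'$ at just one of them, say $y$, along an isotropic
line $m$. The sheaf $\E^-$ has colength $1$ in both $\E$ and $\E'$. Hence
$h^0(\E')\le h^0(\E)+1$ for every $m$.

If $h^0(\E)>0$, then $\E$ has a section $\sigma$ with $\sigma(y)\ne0$, because it
is a sum of line bundles. The isotropic vectors span $\E(y)$, so we can choose
$m$ not orthogonal to $\sigma(y)$. Then $h^0(\E^-)=h^0(\E)-1$. Every global
section $\sigma'$ of $\E'$ lies in $\E^-$. Otherwise $b(\sigma,\sigma')$ would be
a differential form whose only pole is a simple pole at $y$. Thus
$h^0(\E')=h^0(\E)-1$. Treating the two points of $D$ one after the other, we get
the required inequality.

Suppose now that $C$ has no rational point, so that $\kappa$ is infinite. Fix a
hyperbolic pair $(e,f)$ in $\E_\Lambda$ and a $\kappa$-subspace
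$T\subset\E_\Lambda$ which maps isomorphically onto $\E|_D$. Let $T^\circ$ be the
open subvariety of those $w\in T$ for which $q(w)$ is invertible along $D$. The
modifications by $(\tau_we,\tau_wf)$ form a vector bundle on $C\times T^\circ$.
By semicontinuity the required inequality defines an open subset of $T^\circ$.

This subset is not empty. Indeed, over $\bar\kappa$ the construction above
requires each of the two lines only to avoid a hyperplane. So we can also take
them not orthogonal to $e$, and such lines are obtained from $e$ by reflections.
As $\kappa$ is infinite, the subset has a $\kappa$-point.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a semilocal ring with $2\in R^\times$, $Q$ a quaternion algebra over
$R$, and $(V,h)$ a skew-hermitian space over $Q$. Let $S$ be a finite \'etale
$R$-algebra of constant odd degree $n$. If $h_S$ is isotropic, then $h$ is
isotropic.
\end{thm}

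\begin{proof}
We may assume $n\ge3$. The ring $R$ is a filtered union of semilocalizations of
finitely generated $\mathbb{Z}[1/2]$-algebras, so we may assume that it is
noetherian.

We reduce to the case $S=R[t]/(p)$ in the usual way (cf. \cite{BFP22},
\cite{GN21}). Choose a monic polynomial of large odd degree which is irreducible
over the finite residue fields of $R$ and separable over the other ones. It
defines a monogenic \'etale extension $R'/R$ all of whose residue fields have at
least $n$ elements. Then $S\otimes R'$ is monogenic over $R'$. It suffices to
descend first from $S\otimes R'$ to $R'$ and then from $R'$ to $R$. So let
$S=R[t]/(p)$. We may also assume that $R$ is connected.

If $Q$ is split, then $h$ corresponds to a quadratic space, and isotropy of $h$
means that this space contains two orthogonal hyperbolic planes. In this case we
apply Lemma~\ref{springer} twice, together with Lemma~\ref{cancel}. So assume
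that $Q$ is not split.

Since $h_S$ is isotropic, $r=\rrk V\ge4$. If $r=4$, then $h_S$ is hyperbolic. The
form $s(xy)$ on $S$ is Witt equivalent to $\langle1\rangle$, so the transfer along
$s$ shows that the Witt class of $h$ is zero, as in \cite{BFL90}. Then
$h\simeq\hh(Q)$ by Lemma~\ref{cancel}. From now on let $r\ge5$.

\begin{claim}
There is a quadratic bundle $\E$ of rank $r-2$ which has the same class as
$F(V)$ in $\W(C,\omega)$ and satisfies $h^0\le1$ on every closed fibre.
\end{claim}

The bundle $F(V)_S$ contains $\I_S$ as a totally isotropic subbundle, and $\I$
contains $\omega$ by \ref{functor}. By Lemma~\ref{line} there is an isotropic line
subbundle $\N\subset F(V)$. Put $\E=\N^\perp/\N$. Then $F(V)_\Lambda$ is the
orthogonal sum of $\E_\Lambda$ and a hyperbolic plane. Over $\Lambda\otimes S$ it
contains two orthogonal hyperbolic planes. By Lemma~\ref{cancel} the space
$\E_{\Lambda\otimes S}$ is isotropic, and by Lemma~\ref{springer} so is
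$\E_\Lambda$. Modifications preserve this property, the rank and the Witt class.
The Claim now follows by repeated application of Lemma~\ref{reduce}.

By Lemma~\ref{witt} the module $H^0(C,\E)$ is free of rank $0$ or $1$ and
commutes with base change.

Suppose that its rank is $0$. Then $\E$ is acyclic, so $\E=F(V')$ for a
skew-hermitian space $(V',h')$ of reduced rank $r-2$. By Lemma~\ref{witt} we have
$$h\perp\hh(P_1)\simeq h'\perp\hh(P_2)$$
for some projective modules $P_1$ and $P_2$. Then $\rrk P_2=\rrk P_1+1$, so $Q$
has a projective module of reduced rank $1$. This is impossible, since $Q$ is not
split.

Thus $H^0(C,\E)=R\sigma$ has rank $1$. On a closed geometric fibre the bundle
$\E$ is self-dual with respect to $\Oo(-2)$ and has $h^0=1$. Therefore it is
isomorphic to
$$\Oo\oplus\Oo(-1)^{r-4}\oplus\Oo(-2),$$
and $\sigma$ generates the first summand. So $\sigma$ vanishes nowhere. It is
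isotropic, because $H^0(C,\omega)=0$. On these fibres
$\sigma^\perp=\Oo\oplus\Oo(-1)^{r-4}$, so the quadratic bundle
$\sigma^\perp/\Oo\sigma$ is acyclic.

Write $\sigma^\perp/\Oo\sigma=F(V')$ for a skew-hermitian space $(V',h')$ of
reduced rank $r-4$. By Lemma~\ref{witt} the spaces $h$ and $h'$ have the same Witt
class. By Lemma~\ref{cancel} we conclude that $h\simeq h'\perp\hh(Q)$.
\end{proof}

\section{Applications}

In this section $R$, $Q$ and $S$ are as in Theorem~\ref{main}. A semilocal ring
has finitely many connected components, so in the proofs we assume that $R$ is
connected.

\begin{cor}[Witt index]\label{index}
Let $(V,h)$ be a skew-hermitian space over $Q$. If $V_S$ has a totally isotropic
direct summand of constant reduced rank $j$, then so does $V$.
\end{cor}

\begin{proof}
If $j$ is even, the summand is free of rank $j/2$ over $Q_S$. We apply
Theorem~\ref{main} and Lemma~\ref{cancel} $j/2$ times.

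If $j$ is odd, the endomorphism algebra of the summand has odd degree, so the
Brauer class of $Q_S$ is trivial. The class of $Q$ is then killed by $2$ and by
$[S:R]$, so $Q$ is split. In this case we use Morita equivalence and
Lemmas~\ref{springer} and \ref{cancel}.
\end{proof}

\begin{cor}[Subforms]
Let $(V,h)$ and $(V_0,h_0)$ be skew-hermitian spaces over $Q$. If $(h_0)_S$ is an
orthogonal summand of $h_S$, then $h_0$ is an orthogonal summand of $h$.
\end{cor}

\begin{proof}
Over $S$ the space $h\perp-h_0$ has a totally isotropic direct summand of reduced
rank $\rrk V_0$. By Corollary~\ref{index} there is a space $h_1$ with
$$h\perp-h_0\simeq h_1\perp\hh(V_0)\simeq h_1\perp h_0\perp-h_0.$$
Now cancel $-h_0$.
\end{proof}

\begin{cor}[Descent of forms]
Let $g$ be a skew-hermitian space of constant reduced rank over $Q_S$. If the
Witt class of $g$ comes from $\W^-(Q)$, then $g$ is extended from a
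skew-hermitian space over $Q$.
\end{cor}

\begin{proof}
Let $h$ be a space over $Q$ such that $h_S$ is Witt equivalent to $g$. After
adding copies of $\hh(Q)$ to $h$ we have $h_S\simeq g\perp\hh(P)$, where $P$ has
constant reduced rank. By Corollary~\ref{index} we can write
$h\simeq h_1\perp\hh(P_0)$ with $(P_0)_S\simeq P$. Then $(h_1)_S\simeq g$ by
Lemma~\ref{cancel}.
\end{proof}

For groups of type $\mathrm{D}_m$ with $m$ odd no assumption on the algebra is
needed.

\begin{cor}[Involutions of degree $2$ modulo $4$]
Let $A$ be an Azumaya $R$-algebra of degree $2m$, where $m$ is odd, and let
$\sigma$ be an orthogonal involution on $A$. Let $X_j$ be the scheme of
$\sigma$-isotropic right ideals of $A$ of rank $2mj$. If $X_j(S)\ne\emptyset$,
then $X_j(R)\ne\emptyset$.
\end{cor}

\begin{proof}
The Brauer class of $A$ is killed by $2$. By \cite{AW15} the greatest common
divisor of the degrees of its representatives is a power of $2$, so it equals $1$
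or $2$. By \cite{DM69} all representatives of a Brauer class over a connected
semilocal ring are matrix algebras over one of them. Hence $A\simeq M_m(Q)$ for a
quaternion algebra $Q$, possibly split.

By the Skolem--Noether theorem $\sigma$ is adjoint to a skew-hermitian form on
$Q^m$. The points of $X_j$ correspond to its totally isotropic direct summands of
reduced rank $j$, and Corollary~\ref{index} applies.
\end{proof}

\begin{rem}
The restriction to quaternion algebras is essential for our method. For an
algebra of higher index, the Witt group of alternating forms in the proof of
Lemma~\ref{witt} is replaced by the Witt group of a non-split algebra with
involution, and this group is not zero. We have also left aside the case
$2\notin R^\times$ and extensions which are not \'etale.
\end{rem}

\end{document}
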